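\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{{\rm Tr\,}}
\newcommand{\Div}{{\rm div\,}}

\title{Comment on null-direction qubits: A zero--one law for relativistic spin entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Czachor observes in his Comment \cite{MC} on Peres, Scudo, and Terno (PST) \cite{PST} that the change of spin entropy under a boost depends on what one calls spin. If the Pauli--Lubanski vector is projected on a null eigendirection of the boost, the Wigner rotation no longer depends on momentum and the entropy is preserved. The remedy covers one transformation, or a family with a common null eigendirection \cite{MCMW}. Here I determine \emph{all} the families for which some definition of spin protects the entropy of a massive spin-1/2 particle.

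The answer is a zero--one law. If the closure of the group generated by the family contains a copy of the $(2+1)$-dimensional Lorentz group, then for every definition of spin the group can raise the entropy from zero to arbitrarily near one bit. In all other cases some definition makes the entropy of every state exactly invariant, even if the transformations share no direction at all. I also prove that, against the whole Lorentz group, no definition of spin has a better worst case than Czachor's. This holds for arbitrary wave packets, and also for narrow ones, where the sharp constant is found.

The two classical protected families are rotations, for Wigner's canonical spin, and the stabilizer of a null direction, for light-front spin (which is the spin of \cite{MC,MCMW}). General definitions of spin are reviewed in \cite{PGW}. It is standard that Wigner rotations cannot be gauged away for the whole group \cite{Oblak}, but this does not say how much entropy they produce. The quantitative results known to me concern particular definitions: complete depolarization \cite{GKM}, packets concentrated at a few momenta \cite{JSS}, and fixed-boost channels \cite{Churilov} for canonical spin, and non-invariance for helicity \cite{HSZ}. The invariant codes of \cite{BT,SM} use several particles.

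Put $m=c=1$ and identify a momentum with the positive matrix $p=p^0+\bm p\cdot\bm\sigma$ of determinant 1. The mass shell $\cal M$ is the hyperbolic space of curvature $-1$, with invariant volume $d\Gamma$. A matrix $\Lambda\in SL(2,\mathbb C)$ sends $p$ to $\Lambda p\Lambda^\dag$, abbreviated to $\Lambda p$. A \emph{spin basis} is any Borel map $L:{\cal M}\to SL(2,\mathbb C)$ with $L(p)L(p)^\dag=p$. In this basis a state $\psi\in L^2({\cal M},\mathbb C^2)$ transforms by
\be
(U_\Lambda\psi)(\Lambda p)&=&D(\Lambda,p)\psi(p),\nonumber\\
D(\Lambda,p)&=&L(\Lambda p)^{-1}\Lambda L(p)\in SU(2).
\ee
Its PST matrix is $\rho=\int d\Gamma\,\psi\psi^\dag$, with entropy $S(\psi)=-\Tr\rho\log_2\rho$. On product states with a normalized momentum amplitude $f$, the transformation induces the channel
\be
\Phi_{\Lambda,f}(\rho)=\int d\Gamma\,|f(p)|^2D(\Lambda,p)\rho D(\Lambda,p)^\dag .\label{channel}
\ee
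Replacing $L(p)$ by $\Lambda_0^{-1}L(\Lambda_0p)$ replaces $D(\Lambda,p)$ by $D(\Lambda_0\Lambda\Lambda_0^{-1},\Lambda_0p)$, so conjugate groups pose the same problem. Below, $H$ is any subgroup of $SL(2,\mathbb C)$ containing $-1$, and $\bar H$ is its closure. The subgroup $SL(2,\mathbb R)$ covers the $(2+1)$-dimensional Lorentz group. In any basis the transformations that preserve the entropy of all states form a group, so passing from a family to the group it generates loses nothing.

The null basis of \cite{MC,MCMW} is
\be
L_0(p)=\frac1{\sqrt y}\begin{pmatrix}y&z\\0&1\end{pmatrix},
\ee
where $y=1/(p^0-p^3)$ and $z=y(p^1-ip^2)$. The pair $(z,y)$ gives half-space coordinates on $\cal M$, with metric $(|dz|^2+dy^2)/y^2$. If $\Lambda$ is upper triangular, the Wigner matrix $D_0(\Lambda,p)$ of this basis is triangular and unitary. Hence it is diagonal, with the phases of the diagonal of $\Lambda$, which is Czachor's observation. Any other basis has the form $L=L_0u$ with $u(p)\in SU(2)$, and
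\be
D(\Lambda,p)=u(\Lambda p)^\dag D_0(\Lambda,p)u(p).\label{gauge}
\ee
A phase $e^{i\theta(p)}$ drops out of $\rho$, so all the momentum-dependent polarizations of \cite{MC} are included.

I will regard $SU(2)$ as the unit sphere of $\mathbb R^4$, with scalar product $\frac12\Tr V^\dag V'$. Let ${\cal P}_3$ be the set of channels $\rho\mapsto\sum_{r=1}^3\lambda_rV_r\rho V_r^\dag$, where the $\lambda_r$ are probabilities and the $V_r\in SU(2)$ are mutually orthogonal.

The negative results come first. They assume no continuity of the basis.

\medskip
(A) \emph{Suppose $\bar H$ contains a conjugate of $SL(2,\mathbb R)$. For every spin basis and every $\ve>0$ there are $\Lambda\in H$ and a state $\psi$ with $S(\psi)=0$ and $S(U_\Lambda\psi)>1-\ve$.}

\medskip
(B) \emph{In every spin basis, each channel in ${\cal P}_3$ is a limit of channels (\ref{channel}) composed with constant rotations of the input and the output.}

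\medskip
To prove both statements consider, for $a,b\in\mathbb C$ and $R>0$,
\be
\Lambda(a,b,R)=\frac1R\begin{pmatrix}b&-R^2-ab\\1&-a\end{pmatrix}.\label{Lam}
\ee
For $p=(a+yw,y)$, multiplication of matrices gives $\Lambda L_0(p)=L_0(\Lambda p)T(w)$, where
\be
&&\Lambda p=(b-y'\bar w,\,y'),\qquad yy'=\frac{R^2}{1+|w|^2},\label{image}\\
&&T(w)=\frac1{\sqrt{1+|w|^2}}\begin{pmatrix}\bar w&-1\\1&w\end{pmatrix}.\label{T}
\ee
Thus $D_0(\Lambda,p)=T(w)$ at every height $y$. The matrices $T(w)$ and $T(w')$ are orthogonal if $1+{\rm Re}\,\bar ww'=0$. This holds for the pair $w=\pm\sqrt{1+\mu^2}+i\mu$, with any real $\mu$, and for the triple $w=\sqrt2\,e^{2\pi ir/3}$, $r=1,2,3$. The plan is to find momenta with nearly these values of $w$ such that $u$ is nearly constant on them, and also on their images. By (\ref{gauge}), the basis then cannot compensate the differences between the $T(w)$.

The momenta are supplied by the following lemma. Its use of many separated scales follows an idea of Bourgain \cite{Bourgain}. Let $g_j,h_j:\mathbb R^d\to[0,1]$, $j=1,\dots,N$, be measurable and of period $\ell$ in each variable, and put
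\be
X(w)=\frac1N\sum_{j=1}^Ng_j(a+2^jw)\,h_j(b-2^{-j}w).\label{X}
\ee
Brackets $\langle\,\cdot\,\rangle$ denote the average over a period in $a$ and $b$.

\medskip
\emph{Lemma. Let $(w,w')$ be a pair of random vectors in $\mathbb R^d$ such that $\vp(k,k')=\mathbb E\,e^{i(k\cdot w-k'\cdot w')}$ tends to $0$ as $\big||k|-|k'|\big|\to\infty$. Then}
\be
\big|\langle\mathbb E\,X(w)X(w')\rangle-Q\big|\le\ve_N,\label{lemma}
\ee
\emph{where $\ve_N\to0$ depends only on the law of $(w,w')$, while $Q$ depends only on the functions and satisfies $Q\ge(N^{-1}\sum_j\langle g_j\rangle\langle h_j\rangle)^2$.}

\medskip
Indeed, for frequencies $\xi,\eta\in(2\pi/\ell)\mathbb Z^d$ let $C_j=\hat g_j(\xi)\hat h_j(\eta)$ and $k_j=2^j\xi-2^{-j}\eta$. Parseval's identity gives $\sum_{\xi,\eta}|C_j|^2\le1$ and
\be
\langle\mathbb E\,X(w)X(w')\rangle=\frac1{N^2}\sum_{\xi,\eta}\sum_{j,l}C_j\bar C_l\,\vp(k_j,k_l).\nonumber
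\ee
Let $K_j=\max(2^j|\xi|,2^{-j}|\eta|)$, and put $\theta_j=1$ if $K_j\le1$ and $\theta_j=0$ otherwise. Define
\be
Q=\sum_{\xi,\eta}\Big|\frac1N\sum_j\theta_jC_j\Big|^2.\nonumber
\ee
The term $\xi=\eta=0$ gives the lower bound on $Q$. It suffices to show that the matrix $E_{jl}=\vp(k_j,k_l)-\theta_j\theta_l$ has Hilbert--Schmidt norm $o(N)$, uniformly in $\xi,\eta$. The left side of (\ref{lemma}) is then at most $N^{-2}o(N)\sum_j\sum_{\xi,\eta}|C_j|^2=o(1)$.

If $\xi=\eta=0$, then $E=0$. Otherwise $\log_2K_j$, as a function of $j$, has at most two linear pieces, with slopes $\pm1$. It therefore lies in a given interval of length $t$ for at most $2(t+1)$ indices. Fix $M$, and discard the indices with $|\log_2K_j|\le M$. Discard also the index, if there is one, for which the ratio of $2^j|\xi|$ to $2^{-j}|\eta|$ lies in $(\frac12,2)$. Finally discard the pairs with $|\log_2(K_j/K_l)|\le3$. This removes at most $(8M+20)N$ entries of $E$, each of modulus at most 2.

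The remaining indices obey $K_j/2\le|k_j|\le2K_j$, and a remaining pair is of one of two kinds. Either $K_j,K_l<2^{-M}$, so that $\theta_j\theta_l=1$ and $|k_j|,|k_l|<2^{1-M}$. Or the larger of $K_j,K_l$ exceeds both $2^M$ and eight times the smaller, so that $\theta_j\theta_l=0$ and $\big||k_j|-|k_l|\big|>2^{M-2}$. Continuity of $\vp$ at the origin and the decay hypothesis give $|E_{jl}|\le\delta_M$ for both kinds, where $\delta_M\to0$ depends only on $\vp$. Hence
\be
N^{-2}\sum_{j,l}|E_{jl}|^2\le\delta_M^2+4(8M+20)/N.\nonumber
\ee
Letting $N\to\infty$ and then $M\to\infty$ proves the lemma.

Returning to the basis $L=L_0u$, call $p$ \emph{regular} if it is a Lebesgue point of $u$. Almost every momentum is regular. If $p$ and $\Lambda p$ are both regular, then $p$ is a Lebesgue point of $D(\Lambda,\cdot)$, because $\Lambda$ is an isometry and $D_0$ is continuous. Given finitely many such momenta $p_r$, let $|f|^2$ be a mixture, with weights $\lambda_r$, of uniform densities on small balls around them. As the balls shrink,
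\be
\Phi_{\Lambda,f}(\rho)\to\sum_r\lambda_rD(\Lambda,p_r)\rho D(\Lambda,p_r)^\dag.\label{limit}
\ee

Let $\mathbb F=\mathbb R$ for (A) and $\mathbb F=\mathbb C$ for (B), and identify $\mathbb F$ with $\mathbb R^d$. For (A) we may assume $SL(2,\mathbb R)\subset\bar H$. Put
\be
P_j(x)=(x+i\mu2^j,\,2^j),\qquad x\in\mathbb F,\quad j\in\mathbb Z,\nonumber
\ee
with $\mu=0$ in the complex case. By Fubini's theorem one can choose $y_0>0$, and $\mu\in\mathbb R$ in the real case, so that for every $j$ the rescaled point $y_0P_j(x)$ is regular for almost all $x$. The rescaling is a diagonal element of $SL(2,\mathbb R)$. Using it as $\Lambda_0$, we may assume $y_0=1$. Now let $a,b,w\in\mathbb F$ and $R^2=1+|w+i\mu|^2$. By (\ref{image}), the matrix $\Lambda(a,\bar b,R)\in SL(2,\mathbb F)$ maps
\be
P_j(a+2^jw)\mapsto P_{-j}\big(\overline{b-2^{-j}w}\big),\label{map}
\ee
with $D_0=T(w+i\mu)$.

Fix $\ve>0$ and divide $SU(2)$ into $\nu$ Borel cells of diameter less than $\ve$. The value of $u$ divides the regular momenta into $\nu$ classes. For two classes $A$, $B$, and $x\in[-\ell/4,\ell/4]^d$, let $g_j(x)$ be the indicator of $P_j(x)\in A$ and $h_j(x)$ that of $P_{-j}(\bar x)\in B$. Set both to zero on the rest of the period $[-\ell/2,\ell/2)^d$ and extend them periodically. Below, $w$ ranges over a bounded set, and I take $\ell/4>2^N\max|w|$. For $a,b$ in the period, only the central cube then contributes to (\ref{X}). So $X(w)>0$ implies that, for some $j$, (\ref{map}) sends a momentum of class $A$ to one of class $B$. The numbers $N^{-1}\sum_j\langle g_j\rangle\langle h_j\rangle$, summed over all pairs $A,B$, give $4^{-d}$. For every $N$ we can therefore choose $A,B$ so that
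\be
Q\ge16^{-d}\nu^{-4}.\label{Q}
\ee

In the real case let $w$ be uniform on a short interval around $\sqrt{1+\mu^2}$, and let $w'=-w$. The lemma applies by the Riemann--Lebesgue theorem, since $\vp$ is the Fourier transform of the density of $w$ at $k+k'$. For large $N$, (\ref{lemma}) and (\ref{Q}) yield $a,b,w$ with $X(w)X(-w)>0$. The number $R$ is the same for $w$ and $-w$. We thus have a single $\Lambda\in SL(2,\mathbb R)$ and momenta $p_\pm\in A$ with $\Lambda p_\pm\in B$ and $D_0(\Lambda,p_\pm)=T(\pm w+i\mu)$.

If the interval was short enough, (\ref{gauge}) puts $D(\Lambda,p_\pm)$ within $3\ve$ of two orthogonal matrices $V_\pm\in SU(2)$. Then $V_+^\dag V_-=i\bm n\cdot\bm\sigma$, and a spinor $\chi$ polarized perpendicularly to $\bm n$ has $V_+\chi\perp V_-\chi$. By (\ref{limit}) with equal weights, there is a state $f\chi$, of zero entropy, whose transform has $\rho=\frac12+O(\ve)$. Since $U_\Lambda$ is strongly continuous, $\Lambda$ can be replaced by a nearby element of $H$. As $\ve$ is arbitrary, (A) follows.

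In the complex case let $I_r$ be short arcs of the circle $|w|=\sqrt2$ around $\sqrt2\,e^{2\pi ir/3}$, and let $X_r$ be the mean of $X(w)$ over $I_r$. The Fourier transform of the uniform measure on an arc is $O(|k|^{-1/2})$, by van der Corput's estimate. The lemma therefore applies to independent uniform $w\in I_r$, $w'\in I_s$, and gives $\langle X_rX_s\rangle=Q+o(1)$ for all $r,s$. Consequently
\be
\langle X_1^2-(X_1-X_2)^2-(X_1-X_3)^2\rangle=Q+o(1)>0\nonumber
\ee
for large $N$. At a point $(a,b)$ where the averaged expression is positive, all three $X_r$ are positive. We obtain a single $\Lambda$, with $R^2=3$, and three momenta $p_r\in A$ with $\Lambda p_r\in B$, whose Wigner matrices are within $3\ve$ of an orthonormal triple. Left and right multiplications by $SU(2)$ generate $SO(4)$, which is transitive on orthonormal triples. Together with (\ref{limit}), this proves (B).

On the positive side, the obstruction in (A) is the only one.

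\medskip
(C) \emph{Suppose $\bar H$ contains no conjugate of $SL(2,\mathbb R)$. Then there is a spin basis in which, for each $\Lambda\in H$, the matrix $D(\Lambda,p)$ is almost everywhere independent of $p$ up to a sign. In particular, $S(U_\Lambda\psi)=S(\psi)$ for all $\psi$ and all $\Lambda\in H$. The basis can be chosen smooth, except possibly when $H/\{\pm1\}$ is discrete and has torsion.}

\medskip
The proof is the usual case analysis of closed subgroups. Let $\mathfrak a$ be the real Lie algebra of $\bar H$. It is normalized by $H$.

Suppose $\mathfrak a$ is not solvable. Its Levi factor is then conjugate to $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\mathbb R)$, or $\mathfrak{sl}(2,\mathbb C)$, and the hypothesis leaves only the first. The action of $\mathfrak{su}(2)$ on $\mathfrak{sl}(2,\mathbb C)/\mathfrak{su}(2)$ is irreducible, so $\mathfrak a=\mathfrak{su}(2)$ after conjugation. The group $H$ must preserve the unique momentum fixed by $SU(2)$. Hence $H\subset SU(2)$, and $L(p)=p^{1/2}$ gives $D=\Lambda$.

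Suppose $\mathfrak a$ is solvable and nonzero. By Lie's theorem its elements have a common eigendirection in $\mathbb C^2$. There are at most two, and $H$ permutes them. If there is one, $H$ is conjugate to a triangular group and $L_0$ works. If there are two, $H$ consists, after conjugation, of diagonal and antidiagonal matrices. Each is of the form $\Lambda=e^{\alpha'\sigma_3/2}V$, with $\alpha'$ real, $V\in SU(2)$, and $V\sigma_3V^\dag=\pm\sigma_3$. Every $p$ is obtained in exactly one way by applying a boost $e^{\alpha\sigma_3/2}$ to a momentum $p_\perp$ with vanishing third component. Put $L(p)=e^{\alpha\sigma_3/2}p_\perp^{1/2}$. Then
\be
\Lambda L(p)=e^{(\alpha'\pm\alpha)\sigma_3/2}(Vp_\perp V^\dag)^{1/2}V=L(\Lambda p)V,\nonumber
\ee
so $D=V$.

Finally suppose $\mathfrak a=0$, so that $H$ is discrete. The interior $F$ of a Dirichlet domain has disjoint translates under $H/\{\pm1\}$, and they cover $\cal M$ up to a null set. Choose one matrix from each pair $\pm\Lambda$ and put $L(\Lambda p)=\Lambda L_0(p)$ for $p\in F$. Then $D=\pm1$ almost everywhere, for every element of $H$.

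For smoothness in this last case, note that $L(p)$ carries the three spatial axes to an oriented orthonormal frame $e_j(p)$ tangent to $\cal M$. Conversely, since $\cal M$ is simply connected, every smooth oriented orthonormal frame field comes from a smooth $L$. The rotation represented by $D(\Lambda,p)$ has the matrix
\be
O_{ij}(\Lambda,p)=e_i(\Lambda p)\cdot\Lambda e_j(p),\label{O}
\ee
where the dot is the metric of $\cal M$. Without torsion, ${\cal M}/H$ is an orientable three-manifold, and every such manifold is parallelizable \cite{SW}. An oriented orthonormal frame field on it lifts to an $H$-invariant one on $\cal M$, for which $O=1$. This completes the proof of (C).

As an example take three boosts, along the three coordinate axes, with the same Lorentz factor $\gamma>1$. They fix no momentum and preserve no common set of one or two null directions, so the prescription of \cite{MC} is unavailable. Put $\bm v=\bm p/p^0$ and $\beta=\sqrt{(\gamma-1)/(\gamma+1)}$. The $i$th boost maps the region $v_i>-\beta$ onto the cap $v_i>\beta$, and its inverse maps $v_i<\beta$ onto the cap $v_i<-\beta$. The six caps are disjoint in the unit ball if $2\beta^2\ge1$, that is, if $\gamma\ge3$. By induction on length, every nonempty reduced word in the boosts then moves the open set $\max_i|v_i|<\beta$ into a cap. The group is therefore free and discrete, and one smooth basis makes $\rho$ itself invariant under all products of the three boosts.

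For $\gamma<3$, the group commutator of two of the boosts has trace $2-(\gamma-1)^2\in(-2,2)$. It is conjugate to a rotation, whose order is infinite for all but countably many $\gamma$. Then $\mathfrak a\neq0$, none of the cases in the proof of (C) can occur, and (A) applies. Exact protection is thus possible for every $\gamma\ge3$, while a full bit can be lost for all but countably many $\gamma<3$.

It remains to ask which basis to use against the whole Lorentz group. For narrow packets, the regime of \cite{PST}, define a noise coefficient as follows. Take a smooth basis and a pure product state centered at $q$. Let its rapidity vector $\bm x$, measured in the rest frame of $q$, be an isotropic Gaussian of variance $\Delta^2$ per component. Apply a transformation with $\Lambda q=q'$. Average the resulting impurity uniformly over the initial polarization and over all such $\Lambda$, which form a coset of a rotation group, and write
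\be
\overline{1-\Tr\rho^2}=\kappa(q,q')\Delta^2+o(\Delta^2).\label{kappa}
\ee

\medskip
(D) \emph{In the null basis every channel (\ref{channel}) belongs to ${\cal P}_3$, and $\kappa(q,q')=4/3$ identically. In every smooth basis, every ball of radius $r_0$ in $\cal M$ contains a point $q$ with}
\be
\kappa(q,q)\ge\frac43\Big(1-\frac{2\pi^2}{r_0^2}\Big).\label{bound}
\ee
\emph{Hence the minimum of $\sup\kappa$ over all smooth bases is exactly $4/3$.}

\medskip
For the first assertion, any $\Lambda$ that is not upper triangular equals a diagonal unitary matrix times a matrix (\ref{Lam}). So $D_0(\Lambda,p)$ is either constant or a constant matrix times $T(w)$, and $T(w)$ lies in the real span of $1,i\sigma_2,i\sigma_3$. In both cases $D_0=\sum_{r=1}^3t_r(p)V_r$, with a fixed orthonormal triple and a real unit vector $\bm t(p)$. Diagonalizing $\int d\Gamma\,|f|^2t_rt_s$ by a real orthogonal matrix brings (\ref{channel}) to the form that defines ${\cal P}_3$.

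To compute $\kappa$, let $\nabla$ be the Levi-Civita connection of $\cal M$, and define the matrix $\Omega$ by
\be
\nabla_{e_i}e_j=\sum_{k,l}\Omega_{ik}\epsilon_{kjl}\,e_l.\label{Omega}
\ee
Its $i$th row is the angular velocity of the frame along $e_i$. Let $\tau=\Tr\Omega$ and $\Omega_0=\Omega-\tau/3$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. By (\ref{O}), the Wigner rotation compares the frames $\Lambda e_j$ and $e_j$ near $q'$. Since $\Lambda$ is an isometry, their relative angular velocity, in components of the first frame, is
\be
\Theta=\Omega(q)-O^T\Omega(q')O,\qquad O=O(\Lambda,q).\nonumber
\ee
A unit Bloch vector $\bm n$ is thus sent to $O[\bm n+(\Theta^T\bm x)\times\bm n]$, up to terms of second order in $\bm x$. The impurity is half the variance of the image vector. Its mean over $\bm n$ is $\Delta^2\|\Theta\|^2/3+o(\Delta^2)$. The rotation $O$ is Haar distributed, so the mean of $O^T\Omega(q')O$ is $\tau(q')/3$. Therefore
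\be
\kappa(q,q')&=&\tfrac13\|\Omega_0(q)\|^2+\tfrac13\|\Omega_0(q')\|^2\nonumber\\
&&+\,\tfrac19[\tau(q)-\tau(q')]^2.\label{kap}
\ee

Up to a constant change of axes, the null frame is $y(\partial_{{\rm Re}\,z},\partial_{{\rm Im}\,z},\partial_y)$. Its only nonzero derivatives are $\nabla_{e_i}e_i=e_3$ and $\nabla_{e_i}e_3=-e_i$, for $i=1,2$. The only nonzero entries of $\Omega$ are then $\Omega_{21}=-\Omega_{12}=1$. So $\tau=0$, $\|\Omega_0\|^2=2$, and $\kappa=4/3$.

For an arbitrary frame I use Yano's identity \cite{Yano}, valid for any vector field $e$:
\be
\Div[\nabla_ee-(\Div e)e]&=&{\rm Ric}(e,e)-(\Div e)^2\nonumber\\
&&+\,\Tr(\nabla e\circ\nabla e).\nonumber
\ee
Put $Z=\sum_j(\Div e_j)e_j$. Orthonormality gives $\sum_j\nabla_{e_j}e_j=-Z$. Contraction of the two $\epsilon$ symbols from (\ref{Omega}) gives $\sum_j\Tr(\nabla e_j\circ\nabla e_j)=\|\Omega\|^2-\tau^2$. The scalar curvature is $-6$. Summing the identity over $e=e_j$, we find
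\be
\|\Omega_0\|^2=6+\tfrac23\tau^2+|Z|^2-2\,\Div Z.\label{identity}
\ee
On a ball of radius $r_0$, with radial coordinate $r$, take $\zeta=\sin(\pi r/r_0)/\sinh r$. It vanishes on the boundary and satisfies $-\nabla^2\zeta=(1+\pi^2/r_0^2)\zeta$. Multiply (\ref{identity}) by $\zeta^2$ and integrate by parts over the ball:
\be
\int\zeta^2\|\Omega_0\|^2&\ge&\int\big(6\zeta^2+|\zeta Z+2\nabla\zeta|^2-4|\nabla\zeta|^2\big)\nonumber\\
&\ge&\Big(2-\frac{4\pi^2}{r_0^2}\Big)\int\zeta^2.\nonumber
\ee
With (\ref{kap}) this gives (\ref{bound}). Letting $r_0\to\infty$ completes the proof of (D).

Statements (B) and (D) show that any channel suffered by null qubits is also suffered, to any accuracy and up to constant rotations, by qubits of every other kind. For instance, the entanglement fidelity of a channel in ${\cal P}_3$ after the best unitary correction is $\max_r\lambda_r$. The best worst-case fidelity over all definitions of spin is therefore exactly $1/3$. For packets of small rest-frame momentum spread $\Delta p$, the best worst-case mean impurity is $\frac43(\Delta p/mc)^2$ to leading order. The null basis attains both values, although I do not claim that it is the only basis to do so. The analogue of a decoherence-free subspace proposed in \cite{MC} exists for a family of motions precisely when the closed group they generate contains no conjugate of $SL(2,\mathbb R)$. In that case the reduced spin state of several distinguishable particles changes only by local unitaries, so its entanglement is protected as well.

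\begin{thebibliography}{99}
\bibitem{MC} M. Czachor, Phys. Rev. Lett. {\bf 94}, 078901 (2005); quant-ph/0312040.
\bibitem{PST} A. Peres, P. F. Scudo, and D. R. Terno, Phys. Rev. Lett. {\bf 88}, 230402 (2002).
\bibitem{MCMW} M. Czachor and M. Wilczewski, Phys. Rev. A {\bf 68}, 010302(R) (2003); quant-ph/0303077.
\bibitem{PGW} W. N. Polyzou, W. Gl\"ockle, and H. Wita{\l}a, \emph{Spin in relativistic quantum theory}, arXiv:1208.5840.
\bibitem{Oblak} B. Oblak, \emph{Probing Wigner rotations for any group}, arXiv:1710.06883.
\bibitem{GKM} C. Gonera, P. Kosi\'nski, and P. Ma\'slanka, \emph{Special relativity and reduced spin density matrices}, quant-ph/0310132.
\bibitem{JSS} T. F. Jordan, A. Shaji, and E. C. G. Sudarshan, quant-ph/0511067 and quant-ph/0608061.
\bibitem{Churilov} M. V. Churilov, \emph{Fixed-boost Wigner noise: Strict trace-distance contraction without quantum degradability}, arXiv:2607.12994.
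\bibitem{HSZ} S. He, S. Shao, and H. Zhang, \emph{Quantum helicity entropy of moving bodies}, quant-ph/0701233.
\bibitem{BT} S. D. Bartlett and D. R. Terno, Phys. Rev. A {\bf 71}, 012302 (2005); quant-ph/0403014.
\bibitem{SM} K. Schlichtholz and M. Markiewicz, \emph{Relativistically invariant encoding of quantum information revisited}, arXiv:2401.01712.
\bibitem{Bourgain} J. Bourgain, Israel J. Math. {\bf 54}, 307 (1986).
\bibitem{SW} E. Stiefel, Comment. Math. Helv. {\bf 8}, 305 (1935), for closed manifolds; J. H. C. Whitehead, Proc. London Math. Soc. (3) {\bf 11}, 81 (1961), for open ones.
\bibitem{Yano} K. Yano, Ann. of Math. {\bf 55}, 38 (1952).
\end{thebibliography}

\end{document}
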